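# Circular precursor films of the driven Ising lattice gas spread strictly subdiffusively at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the two-layer lattice gas model for the precursor film of a circular wetting droplet. Simulations [J. M. Marcos *et al.*, Phys. Rev. E **111**, 045504 (2025)] gave a radius $R\sim t^\delta$ with $\delta\lesssim1/2$, and $\delta\approx1/2$ in the most realistic conditions. We prove that the film is subdiffusive by a power of time, for every temperature, attractive coupling and Hamaker constant. At a random time of mean $t\to\infty$, its whole front lies between the radii $t^{\epsilon}$ and $t^{1/2-\epsilon}$ with probability $1-O(\sqrt\epsilon)$. This excludes $\delta=1/2$, with or without logarithmic corrections. When the coupling between particles vanishes we obtain $\delta$ exactly for both layers. It is set by the site percolation threshold and varies continuously with the wettability.

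## I. INTRODUCTION

A completely wetting droplet is preceded by a film of molecular thickness, whose extent grows roughly as $t^{1/2}$ [1]. For a circular droplet, mean-field theory with a sharp film edge predicts only a logarithmic slowing, $R\sim(t/\ln t)^{1/2}$ [2].

A standard microscopic description of this film is the two-layer lattice gas [3,4] with Hamiltonian

$$\mathcal H=-J\sum_{\langle u,v\rangle}\eta_u\eta_v-A\sum_u\frac{\eta_u}{Z_u^3}.\tag1$$

Here $\eta_u$ is the occupation of site $u$, $Z_u=1,2$ labels the precursor and supernatant layers, and $A$ is the Hamaker constant. In a band geometry, simulations gave $\delta\approx1/2$ [4,5], although smaller values have also been reported [6].

Marcos *et al.* [7] (see also Ref. [8]) simulated the circular geometry. Their precursor exponents lie between about $1/3$ and $1/2$, and approach $1/2$ at low temperature $T$ and large $A$. They ascribed the reduction to the fixed size of the reservoir. Such data cannot distinguish a smaller exponent from a logarithmic correction, and we know of no analytical result that decides between them.

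The closest analytical works concern gases without attraction. For symmetric exclusion in the plane, the mass injected by a point source grows as $t/\ln t$ [9], and density profiles live on logarithmic spatial scales [10]. Diffusion fronts were identified with percolation hulls in Ref. [11]. Nolin [12] made this rigorous for independent particles, and also considered a source of constant strength.

In this paper we show that $\delta=1/2$ fails in circular geometry for all values of the parameters, including the phase-separated regime. No hydrodynamic or mixing hypothesis is made. We borrow the entropy method [13], the moving particle lemma [14], the Edwards–Sokal bond construction [15] and Widom's insertion idea [16]. The main new step is a bound on the dissipation away from the reservoir and the vacuum, both of which have infinite chemical potential.

Section II defines the model and the observables. Section III states and derives the results, and Sec. IV summarizes them. The technical lemmas are proved in the Appendix.

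## II. MODEL AND DEFINITIONS

### A. Dynamics

Sites are $u=(x,Z)$ with $x\in\mathbb Z^2$, and $|u|=|x|$. The sites with $|u|<R_R$ form the reservoir and are always occupied. A configuration $\eta$ has $N<\infty$ further particles, and initially $\eta=\emptyset$.

Let $\Pi(\eta)=e^{-[\mathcal H(\eta)-\mathcal H(\emptyset)]/T}$, and let $\eta^{uv}$ be $\eta$ with $u$ and $v$ exchanged. Neighbors outside the reservoir are exchanged at the Metropolis rate $\min\{1,\Pi(\eta^{uv})/\Pi(\eta)\}$. An empty site next to the reservoir is filled at a rate lying between two positive constants, which covers the refilling rule of Ref. [7]. For $J=0$ this rate is one per reservoir neighbor. We write $q(\eta)$ for the total injection rate and $\mathcal L$ for the generator.

The parameters $J,A\ge0$, $T>0$ and $R_R\ge1$ are fixed, and $K=J/T$. Positive constants $c,C$, and those implied by $\lesssim$ in the proofs, depend only on the model unless stated otherwise.

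### B. Front position

The film in layer $Z$ is the cluster of occupied nearest neighbors in that layer which contains the reservoir. A $*$-path may also take diagonal steps. The front consists of the film sites adjacent to the unbounded $*$-component of the film's complement. It contains both the "strict" and the "eased" fronts of Ref. [7]. Let $R_-$ and $R_+$ be the smallest and largest values of $|u|$ on it.

We observe the system at an independent exponential time $\tau$ of mean $t$. Since $\ln\tau=\ln t+O(1)$ in probability, this does not affect exponents. Let $\nu$ be the law of $\eta(\tau)$, let $\langle\cdot\rangle$ denote its average, and put $n=\frac12\ln t$, assumed large. Then

$$\langle\mathcal LG\rangle=[\langle G\rangle-G(\emptyset)]/t\tag2$$

for bounded $G$ and, by truncation, for $G$ of polynomial growth. In particular, $Q\equiv\langle q\rangle=\langle N\rangle/t$.

### C. Dissipation

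A *move* $m$ across an edge $e$ is a pair $\eta_m,\eta'_m$ of configurations related by one hop across $e$. Let $\varphi_m$ and $\varphi'_m$ be the probability fluxes in the two directions under $\nu$. Put

$$I_m=\varphi_m-\varphi'_m,\qquad S_m=\varphi_m+\varphi'_m,\qquad \mathcal D_m=4\big(\sqrt{\varphi_m}-\sqrt{\varphi'_m}\big)^2.$$

Elementary inequalities give

$$\mathcal D_m\le I_m\ln(\varphi_m/\varphi'_m),\qquad|I_m|\le(\mathcal D_mS_m/2)^{1/2}.\tag3$$

Let $\mathcal D_e$ be the sum of $\mathcal D_m$ over the moves across $e$, and $|e|$ the smaller modulus of the endpoints of $e$. The sum of $\mathcal D_e$ over all edges is $\mathcal D$, and the sum over the edges in a set $B$ is $\mathcal D(B)$. The sum over $s-5\le\ln|e|\le s'+5$ is $\mathcal D[s,s']$, and $\mathcal D[s]=\mathcal D[s,s]$.

For arbitrary sites $u,v$ outside the reservoir, define

$$D_{uv}=\sum_\eta\Pi(\eta)[f(\eta^{uv})-f(\eta)]^2,\qquad f=\sqrt{\nu/\Pi}.$$

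For neighbors, $D_{uv}$ is comparable to $\mathcal D_e$. An exchange changes $\Pi$ by a bounded factor, so for $G\ge0$,

$$\langle G\rangle\le C\langle G(\eta^{uv})\rangle+2\|G\|_\infty D_{uv}.\tag4$$

**Lemma 1.** *Let $u,v$ be independent random sites of one layer, and let a bar denote the average over them.*

*(a) Suppose they lie in a rectangle $B$ outside the reservoir with sides of order $\ell$. If the column of $u$ and the row of $v$ take each value with probability $O(1/\ell)$, then $\overline{D_{uv}}\lesssim\mathcal D(B)$.*

*(b) Suppose their laws are bounded by $Ce^{-2s}$ and $Ce^{-2s'}$, with $|\ln|u|-s|\le3$, $|\ln|v|-s'|\le3$ and $s\le s'$. Then*

$$\overline{D_{uv}}\lesssim(1+s'-s)\,\mathcal D[s,s'].\tag5$$

*This also holds, with $s=0$, if $u$ is a fixed site next to the reservoir.*

## III. RESULTS AND DISCUSSION

### A. Front position

**Theorem 1.** *For all $J,A\ge0$ and $T>0$ there is a constant $C$ such that, in each layer and for all $0<\epsilon<1/10$,*

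$$\limsup_{t\to\infty}P\big[R_-(\tau)<t^\epsilon\ \text{ or }\ R_+(\tau)>t^{1/2-\epsilon}\big]\le C\sqrt\epsilon.\tag6$$

*Moreover, $\langle N\rangle\le Ct/\ln t$.*

Hence, if $\ln R(t)/\ln t$ converges in probability to a constant $\delta$ for some radius $R_-\le R\le R_+$, then $0<\delta<1/2$. Even without such convergence, $R_+(\tau)(\ln t)^a/\sqrt t\to0$ in probability for every $a$.

Let $p_c\approx0.5927$ [17] be the site percolation threshold of the square lattice.

**Theorem 2.** *Let $J=0$ and $\alpha=7A/(8T)$. In layer $Z$, both $\ln R_\pm(\tau)/\ln t$ converge in probability to $\delta_Z$, where*

$$\delta_{1,2}=\frac12-\frac14\left[p_c+\frac{p_c}{p_c+(1-p_c)e^{\pm\alpha}}\right].\tag7$$

*The upper sign refers to the precursor.*

For $\alpha=0$ both exponents equal $(1-p_c)/2\approx0.204$. As $\alpha\to\infty$, $\delta_1$ increases to about $0.352$ and $\delta_2$ decreases to about $0.102$.

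### B. Bound on the dissipation

Fix a large constant $k_0$. For a logarithmic radius $s$, put

$$d(s)=\begin{cases}s+k_0^3,&s\le n/2,\\ \max\{n-s,k_0\},&s>n/2,\end{cases}\qquad\Lambda(s)=d^{-1/2}+(d/n)^{1/2}.$$

Then $2n^{-1/4}\le\Lambda\le1$. Let $\Lambda_e=\Lambda(\ln|e|)$ and $\mathcal E=\sum_e\Lambda_e\mathcal D_e$. Constants that may depend on $k_0$ are denoted by $C_0$.

**Proposition 1.** *For $k_0$ large enough, $Q+\mathcal E\le C_0/n$. In particular, $\mathcal D\le C_0n^{-3/4}$.*

The difficulty is that each particle releases a free energy of order $\ln n$, once near the reservoir and again near the vacuum. We show that these two amounts are dissipated where they are released, up to $O(1)$.

**Lemma 2.** *Let $\psi(\eta)$ be bounded and not depend on the sites next to the reservoir. Let $\mathcal D_{\rm out}$ be the dissipation on the edges with $\ln|e|\ge n-1$. Then $\mathcal D<\infty$ and*

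$$\mathcal D\le Q\ln n+\langle q\psi\rangle+C\langle e^{-\psi}\rangle+\tfrac14\mathcal D_{\rm out}+C(Q+1/n).\tag8$$

*Proof.* Take $G=\ln(\nu/\Pi)$ in Eq. (2). This is legitimate by truncation of $\ln\nu$ and dominated convergence. Indeed, Eq. (2) applied to indicators gives $\nu(\eta')\ge c\,\nu(\eta)/(N+1)$ for every transition $\eta\to\eta'$, and the positive increments are controlled by $\ln y\le y$.

On the left side, exchanges contribute at most $-\mathcal D$, by Eq. (3). Since $\ln y\le\psi+ye^{-\psi}$, injections contribute at most $\langle q\psi\rangle+C\langle e^{-\psi}\rangle+CQ$.

On the right side, $G(\emptyset)\le0$. Put $\xi=\sum_u(|u|/\sqrt t-1)_+\eta_u$. The weights $\Pi\,n^{-N}e^{-\xi}$ have total mass at most $e^{Ct/n}$. Positivity of the relative entropy therefore gives

$$\langle G\rangle/t\ge-Q\ln n-\langle\xi\rangle/t-C/n.$$

Thus $\mathcal D$ is finite. Finally, Eqs. (2) and (3), with $\sum_mS_m\le5\langle N\rangle$, give $\langle\xi\rangle/t=\langle\mathcal L\xi\rangle\lesssim(\mathcal D_{\rm out}Q)^{1/2}$. Young's inequality yields Eq. (8). ∎

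Let $\theta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define

$$\theta_k(u)=\theta(\ln|u|-k),\qquad\kappa_k(u)=-\frac{\theta'(\ln|u|-k)}{2\pi|u|^2},\qquad[\zeta]_k=\sum_u\kappa_k(u)\zeta_u.$$

In each layer, $\kappa_k$ has total mass $1+O(e^{-k})$.

Let $N_k=\sum_u\theta_k(u)\eta_u$, with reservoir sites omitted. For an in-plane edge $e=(u,v)$ oriented outward, let $F_k(e)=\theta_k(u)-\theta_k(v)\ge0$. Then $\mathcal LN_k=q-Q_k$, where $Q_k$ is the sum of the instantaneous edge currents weighted by $F_k$.

We single out two ranges of scales, each with its dilute species $\zeta$:

- The *inner end* is $k\in[k_0,n/5]$, with $\zeta=1-\eta$.
- The *outer end* is $k\in[4n/5,n-k_0]$, with $\zeta=\eta$.

In each end, write $d=d(k)$ and define, with constants $M,\Gamma$ to be chosen,

$$w=\frac1{d+d^{1/2}+d^{3/2}n^{-1/2}},\qquad\chi(y)=\frac1{1+My},\qquad X_k=[\zeta]_{k+\ln d},$$

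$$V_k=w\,\chi(\Gamma X_k),\qquad\Psi=\int V_k\,dk,\qquad\mathcal M=\int w^2\langle[\zeta]_k^2\rangle\,dk.$$

Here $V_k$ is a trial gradient of the chemical potential. It is close to the ideal-gas value $1/d$ where $\zeta$ is dilute, and is switched off elsewhere. An edge belongs to an end if $\ln|e|$ lies within distance $2$ of its range.

**Lemma 3.** *There are $M,\Gamma,c$, independent of $k_0$, such that for each end*

$$\langle q\Psi\rangle+c\mathcal M\le\sum_{e\in{\rm end}}\Big(1-\frac{\Lambda_e}{20}\Big)\mathcal D_e+o(1)\,\mathcal E+C_0(Q+1/n),\tag9$$

*where $o(1)\to0$ as $k_0\to\infty$, uniformly in large $n$.*

*Proof of Proposition 1.* For each end put $\Upsilon=n\int w^2[1-\chi(\Gamma X_k)]^2dk$. Use $1-\chi\lesssim X_k$ and change variables to $k+\ln d$. This gives

$$\langle\Upsilon\rangle\lesssim n\mathcal M+C_0(nQ+1).\tag{10}$$

The last term accounts for the scales that leave the range. For them we use $w\lesssim1/n$ in the inner end, and $\langle X_k\rangle\le C_0\langle N\rangle/t$ in the outer end.

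Next, $\ln n-C_0\le\int w\,dk\le\ln n$. Split $\int w(1-\chi)dk$ at $d=n/(1+\Upsilon)$. The part above is at most $\ln(1+\Upsilon)$, and the part below is at most $1$ by Cauchy–Schwarz. Hence

$$0\le\ln n-\Psi\le C_0+\ln(1+\Upsilon).\tag{11}$$

Let $Y=\ln n-\Psi_{\rm out}$ and $\mathcal D_{\rm mid}=\mathcal D[n/4,n/3]$. For $y\in\{1,Y\}$ and $k\in[n/4,n/3]$, apply Eq. (2) to $yN_k$. No transition changes both factors, while $N_k\lesssim e^{2n/3}$ and $|\mathcal Ly|\lesssim e^{-4n/5}$. Therefore $\langle qy\rangle=\langle yQ_k\rangle+O(e^{-n/8})$. Using Eq. (3) and $\sum_eF_k(e)^2\lesssim1$, and averaging over $k$, we find

$$\langle qy\rangle\lesssim\big(\mathcal D_{\rm mid}\langle y^2\rangle/n\big)^{1/2}+e^{-n/8}.\tag{12}$$

Now take $\psi=\Psi_{\rm in}+\psi_0$ in Eq. (8), with $\psi_0$ constant, and insert Eq. (9) for both ends. Choose $k_0$ so that the two $o(1)$ terms add up to at most $1/40$. The edges counted in $\mathcal D_{\rm mid}$ and $\mathcal D_{\rm out}$ belong to neither end. With $\mathcal M=\mathcal M_{\rm in}+\mathcal M_{\rm out}$, we obtain

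$$\frac{\mathcal E}{40}+\frac34\mathcal D_{\rm mid}+c\mathcal M\le\langle qY\rangle+C\langle e^{-\psi}\rangle+(\psi_0+C_0)Q+\frac{C_0}n.\tag{13}$$

By Eq. (11),

$$e^{-\psi}\le C_0e^{-\psi_0}(1+\Upsilon_{\rm in})/n,\qquad Y^2\le C_{0,\varepsilon}+\varepsilon\Upsilon_{\rm out}\quad\text{for any }\varepsilon>0.$$

Take $\varepsilon$ small and $\psi_0$ large. By Eqs. (10) and (12), the right side of Eq. (13) is then at most

$$\tfrac14\mathcal D_{\rm mid}+\tfrac c2\mathcal M+C_0(Q+1/n).$$

Finally, Eq. (12) with $y=1$ gives $C_0Q\le\frac14\mathcal D_{\rm mid}+C_0'/n$. Thus $\mathcal E+\mathcal D_{\rm mid}\le C_0''/n$, and the same bound on $Q$ follows. ∎

From here on, $k_0$ is fixed.

### C. Connectivity of the film

Let $\zeta$ be $\eta$ or $1-\eta$, and let $o_u$ be the number of neighbors of $u$ with $\zeta=1$. Put $a_u=1-\zeta_u$ and $b_u=\zeta_ue^{-Ko_u}$. For a rectangle $B$ in one layer, let $a_B,b_B$ be their averages, and define

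$$g_B=\frac{b_B}{a_B+b_B}.$$

The ratio $b_B/a_B$ is an empirical fugacity, and $a_B+b_B\ge e^{-5K}$. For $J=0$, $g_B$ is just the density of $\zeta$.

**Lemma 4.** *If $B,B'$ lie in one layer and $|B|\le|B'|$, then*

$$\langle(g_B-g_{B'})^2\rangle\lesssim\overline{D_{uv}}+1/|B|,\tag{14}$$

*with $u$ uniform in $B$ and $v$ uniform in $B'$.*

For $r=2^i$, let $\mathcal B_i$ consist of five rectangles. Four are the $4r\times r$ rectangles whose union is $[-2r,2r)^2\setminus[-r,r)^2$, and the fifth is $[r,4r)\times[0,r)$.

We use two facts on independent site percolation [18]. The threshold $p_*$ is $p_c$ for nearest-neighbor paths and $1-p_c$ for $*$-paths. Below the threshold, the probability that a given site is connected to distance $\ell$ is at most $e^{-c\ell}$.

**Lemma 5.** *Fix a layer, a species $\zeta$ and a type of path. Let $p\in(0,1)$ satisfy $e^{5K}p/(1-p)<p_*/(1-p_*)$. For large $i$ and $B\in\mathcal B_i$,*

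$$P[g_B\le p\text{ and a path of }\zeta\text{ joins the long sides of }B]\le C_p\big[\mathcal D(B)+2^{-i/10}\big].\tag{15}$$

*Proof of Theorem 1.* The bound on $\langle N\rangle=Qt$ is part of Proposition 1. Fix $p$ small enough for Lemma 5 with both types of path.

Let $\Delta_i$ be the largest difference between the values of $g$ on $\mathcal B_i\cup\mathcal B_{i+1}$. By Eqs. (5) and (14), $\langle\Delta_i^2\rangle\lesssim\mathcal D[\ln2^i]+4^{-i}$. Now sum over the $i\ge i_0$ with $2^i\le2\sqrt t$ and $d(\ln2^i)\le3\epsilon n$. The triangle and Cauchy–Schwarz inequalities, with Proposition 1, give

$$\Big\langle\Big(\sum_i\Delta_i\Big)^2\Big\rangle\lesssim\mathcal E\sum_{d\le3\epsilon n}\Big(\frac nd\Big)^{1/2}+4^{-i_0}\lesssim\sqrt\epsilon+4^{-i_0}.\tag{16}$$

For the upper bound, take $\zeta=\eta$. At $2^i\approx\sqrt t$ we have $\langle g_B\rangle\lesssim Q\to0$. By Eq. (16), $g_B\le p$ on $\mathcal B_i$ at $2^i\approx t^{1/2-\epsilon}/10$, except with probability $O(\sqrt\epsilon+4^{-i_0})+o(1)$. A film extending beyond $[-2r,2r)^2$ joins the long sides of one of these rectangles. By Lemma 5 this has probability $o(1)$.

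For the lower bound, take $\zeta=1-\eta$. A site next to the reservoir is empty with probability $O(Q)$. By Eq. (4) and $\mathcal D\to0$, any fixed site is therefore empty with probability $o(1)$. So, for fixed $i_0$, there is no hole within radius $2^{i_0+4}$, with probability tending to one.

By Eq. (16), we then have $g_B\le p$ on all $\mathcal B_i$ with $2^{i_0}\le2^i\le4t^\epsilon$, except with probability $O(\sqrt\epsilon+4^{-i_0})$. Summing Eq. (15), none of these rectangles has a $*$-path of holes between its long sides, except with probability $O(\mathcal D+2^{-i_0/10})$.

By planar duality, each rectangle is then crossed lengthwise by an occupied path. These paths form circuits that are joined to one another and to the reservoir. The front lies on or outside the last circuit, so $R_-\ge t^\epsilon$. Letting $t\to\infty$ and then $i_0\to\infty$ proves Eq. (6). ∎

### D. Exact exponents without cohesion

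*Proof of Theorem 2.* For $J=0$, the column occupation $y_x=\eta_{(x,1)}+\eta_{(x,2)}$ obeys $\mathcal Ly=\nabla^2y$, with $y=2$ on the reservoir. Its mean at time $s$ is thus twice the probability that a random walk from $x$ has hit the reservoir by then.

A planar walk hits a fixed finite set before reaching radius $L>|x|$ with probability $1-\ln|x|/\ln L+O(1/\ln L)$ [19]. Reaching radius $L$ takes a time $L^{2+o(1)}$. Given $\tau$ with $\ln\tau=2n+O(1)$, the mean of $y_x$ is therefore $2(1-\ln|x|/n)+o(1)$, uniformly for $|x|\lesssim\sqrt t$.

To control fluctuations, let $\phi_s$ solve the heat equation with zero values on the reservoir, starting from $\phi_0=1_B/|B|$. Given $\tau$, the process $\sum_x\phi_{\tau-s}(x)[y_x(s)-2]$ is a martingale in $s$. Its variance is at most

$$C\int_0^\infty\|\nabla\phi_s\|_2^2\,ds\lesssim1/|B|.$$

This bounds the conditional variance of the average of $y$ over $B$.

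Let $\rho_1,\rho_2$ be the densities of the two layers over $B\in\mathcal B_i$. Moving a particle to the lower layer multiplies $\Pi$ by $e^\alpha$. Also, $D_{uv}\lesssim D_{uu'}+D_{u'v}$, where $u'$ is the other site in the column of $u$. The computation of Lemma 4, with $u$ and $v$ in different layers, then gives

$$\big\langle[\rho_1(1-\rho_2)-e^\alpha\rho_2(1-\rho_1)]^2\big\rangle\lesssim\mathcal D(B)+4^{-i}.$$

Here $\mathcal D(B)$ includes both layers and the vertical edges.

Apply Chebyshev's inequality and sum over $i\ge i_0$ with $2^i\le\sqrt t$. Outside an event of probability $O(4^{-i_0})+o(1)$, all these rectangles satisfy, to any prescribed accuracy,

$$\rho_1+\rho_2=2\Big(1-\frac{\ln2^i}n\Big),\qquad\rho_1(1-\rho_2)=e^\alpha\rho_2(1-\rho_1).\tag{17}$$

The solution of Eq. (17) is unique and depends continuously on the data. Both densities decrease strictly with the scale, and $\rho_Z=p_c$ exactly at $2^i=t^{\delta_Z}$.

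Since $K=0$, Lemma 5 applies up to the threshold. Use it for holes at all scales below $t^{\delta_Z-\epsilon}$, and for particles at the scale $t^{\delta_Z+\epsilon}$. The argument of Sec. III C then confines the front between these two radii, up to constant factors. ∎

### E. Comparison with simulations

The arguments of this subsection are heuristic, and nothing above depends on them.

Let $\sigma(\mu)$ be the conductivity at chemical potential $\mu$, and put $\Phi(\mu)=\int_{-\infty}^\mu\sigma$. If Fick's law holds, $\Phi$ is linear in $\ln r$ for $1\ll r\ll\sqrt t$. This suggests

$$\delta_Z=\frac12\left[1-\frac{\Phi(\mu_Z)}{\Phi(\infty)}\right],\tag{18}$$

where $\mu_Z$ is the chemical potential at which layer $Z$ starts to percolate. For $J=0$, Eq. (18) reduces to Eq. (7). The model is symmetric under particle–hole conjugation combined with exchange of the layers. Equation (18) therefore predicts $\delta=1/4$ whenever both layers condense together.

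In a band, $\Phi$ is instead a function of $x/\sqrt t$, and the same threshold changes only the amplitude of $R$. This would explain why Ref. [7] found a much stronger dependence of $\delta$ on the parameters than Ref. [5].

The exponents in Ref. [7] were fitted to $R-R_R$, which inflates the logarithmic slope by the factor $R/(R-R_R)$. They should thus be read as effective values.

At high $T$ the front should be a gradient percolation hull [11,12]. Its width would then be $R^{4/7}$ up to logarithms, giving a growth exponent $\beta=4\delta/7$. At $T=3$, the five precursor values of $\delta$ in Ref. [7] give $8\delta/7=0.450$, $0.421$, $0.384$, $0.394$, $0.390$. The values of $2\beta$ measured there are $0.463$, $0.420$, $0.41$, $0.400$, $0.398$.

## IV. SUMMARY AND CONCLUSIONS

We have proved the following for the circular lattice gas model:

- At every temperature, coupling and Hamaker constant, the typical radius of each film lies between a positive power of $t$ and a power smaller than $1/2$, in the sense of Eq. (6).
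- Neither $t^{1/2}$ nor $(t/\ln t)^{1/2}$ describes the film at long times. Nearly diffusive growth at low $T$ and large $A$ can only be transient.
- The mean injected mass is at most of order $t/\ln t$.
- For $J=0$ the exponents are given by Eq. (7). They are nonuniversal, and differ between the two layers for any $A>0$.

Our statements concern typical realizations at a randomized time, rather than the ensemble-averaged radius. For $J>0$ we have not proved that $\ln R/\ln t$ converges, and Eq. (18) remains a conjecture. The roughness exponents and the distribution of front fluctuations also remain open.

## APPENDIX: DETAILS

### 1. Bond representation and proof of Lemma 1

Let $\zeta$ be $\eta$ or $1-\eta$, with the reservoir sites included. Every site has five neighbors. In either case, $\mathcal H$ is therefore $-J\sum\zeta_u\zeta_v$ plus a field that depends only on the layer.

Given $\eta$, open each edge with $\zeta=1$ at both ends, independently with probability $1-e^{-K}$. Call a site *free* if no open edge touches it. Three properties hold uniformly in $\eta$.

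- **(B1)** Sites with $\zeta=0$ are free. Any one or two given sites are free with probability at least $e^{-10K}$.
- **(B2)** A given self-avoiding path of length $\ell$ contains no free site with probability $O(e^{-c\ell})$. Indeed, alternate sites of the path are nonadjacent, so they are free independently.
- **(B3)** Let $u,v$ lie in one layer, and let an event $\mathcal A$ on the bonds imply that both are free. Then $\Pi(\eta)P(\mathcal A|\eta)$ is invariant under $\eta\to\eta^{uv}$. Indeed, each edge at $u$ or $v$ with $\zeta=1$ at both ends contributes $e^K$ to $\Pi$ and $e^{-K}$ to $P$.

Let $\gamma$ be a self-avoiding path from $u$ to $v$ within one layer, avoiding the reservoir, and let $r_e>0$. We claim that

$$D_{uv}\lesssim\Big(\sum_{e\in\gamma}r_e^{-1}\Big)\sum_{e\in\gamma}r_e\mathcal D_e.\tag{A1}$$

Take $\zeta=\eta$. By (B1), we may sum over the bonds and require $u,v$ to be free, at the cost of a constant.

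Given the bonds, write the exchange of $u$ and $v$ as a forward and a backward sweep of transpositions of consecutive free sites of $\gamma$. Each transposition preserves the joint weight, by (B3). The sites between two consecutive free sites are occupied. A nontrivial transposition is therefore realized by carrying the vacancy along that segment, with one move per edge.

Each edge is used at most twice, so Cauchy–Schwarz produces the prefactor in Eq. (A1). In each squared increment, change variables to the configuration at the start of the transposition. That configuration is determined by the move and the segment, and differs from those of the move at no more than two sites. By (B2), summing over the bonds gives a factor $O(e^{-c\ell})$ for a segment of length $\ell$. This is summable over the segments containing $e$, which proves Eq. (A1).

For Lemma 1(a), follow the column of $u$ and then the row of $v$, with $r_e=1$. The path has length $O(\ell)$ and uses each edge with probability $O(1/\ell)$.

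For Lemma 1(b), follow a lattice approximation of the circle through $u$ and then of the ray through $v$, with $r_e=|e|$. Each edge is used with probability $O(1/|e|)$, and $\sum_\gamma r_e^{-1}\lesssim1+s'-s$. Near the reservoir, first take a bounded number of steps outward. ∎

### 2. An observable whose gradient is a current

From a site $u$, follow the half-line parallel to the first axis that points away from $x_1=0$ (to the right if $x_1=0$). Let $u^*$ be the first free site on it, $u$ included, and define

$$h_u=E[\zeta_{u^*}\,|\,\eta].$$

By (B1), $c\zeta_u\le h_u\le\zeta_u$. Also, $h_u=1$ if $\zeta_u=1$ and all neighbors of $u$ have $\zeta=0$. By (B2), changing $\eta_v$ alters $h_u$ by $O(e^{-c|u-v|})$.

Call a move *crowded* if some other site adjacent to its edge has $\zeta=1$, and *isolated* otherwise. For an in-plane edge $e=(u,v)$ far from the reservoir and any bounded $W$,

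$$\langle W(h_u-h_v)\rangle=\sum_m\lambda_e(m)\big[W(\eta_m)\varphi_m-W(\eta'_m)\varphi'_m\big].\tag{A2}$$

For isolated $m$, $|\lambda_e(m)|$ is $1$ if $m$ is across $e$ and $0$ otherwise. For crowded $m$, $|\lambda_e(m)|\lesssim e^{-c\,{\rm dist}(e,m)}$. Only moves at radii at least $|e|$ occur.

To see this, decompose according to the event $\mathcal A=\{u^*=u',\,v^*=v'\}$ with $u'\ne v'$. By (B3), its contribution is

$$\sum_{\eta:\,\zeta_{u'}=1,\ \zeta_{v'}=0}\Pi(\eta)P(\mathcal A|\eta)\big[(Wf^2)(\eta)-(Wf^2)(\eta^{u'v'})\big].$$

The two half-lines and $e$ join $u'$ to $v'$ by a path whose interior sites are not free, and hence have $\zeta=1$. Telescope the bracket by carrying the site with $\zeta=0$ along this path. All weights stay comparable to $\Pi(\eta)$, and the move together with $u',v'$ determines $\eta$.

If the path has two or more edges, all its moves are crowded, and (B2) gives the decay. Otherwise the path is $e$ itself. If that move is isolated, both $P(\mathcal A|\eta)$ and the Metropolis rates equal one. This proves Eq. (A2).

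The instantaneous current across $e$ trivially has a representation with the same properties.

### 3. Proof of Lemma 3

Fix an end and put

$$H_k=[h]_k,\qquad U_k=w\,\chi(H_k).$$

Thus $H_k$ is comparable to $[\zeta]_k$, and $H_k\le3$. One exchange alters $H_k$ and $X_k$ by $O(e^{-2k})$. Call a term *negligible* if it is bounded by $o(1)\mathcal E+C_0(Q+1/n)$.

**Step 1: negligible terms.** Let $\rho(s)=e^{-2s}\sum_{|\ln|u|-s|\le3}\langle\zeta_u\rangle$. Apply Eqs. (4) and (5) with $G=\zeta_u$. In the inner end, compare with a site next to the reservoir. In the outer end, compare with the scale $n$, where $\rho(n)\lesssim Q$. Since $\Lambda\ge d^{-1/2}$,

$$\rho(s)\lesssim\begin{cases}Q+s\,d(s)^{1/2}\mathcal E,&\text{inner end, }k_0-1\le s\le n/4,\\Q+d(s)^{3/2}\mathcal E,&\text{outer end, }3n/5\le s\le n.\end{cases}\tag{A3}$$

Elsewhere we use $\rho\lesssim1$. The following terms are then negligible.

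1. $\mathcal N=\sum|u|^{-3}\langle\zeta_u\rangle$, summed over $\ln|u|\ge k_{\min}-1$, where $k_{\min}$ is the lowest scale of the end. It is at most $C\int_{k_{\min}-1}^\infty e^{-s}\rho(s)\,ds$.
2. $w\langle H_k\rangle$ at the endpoint with the smallest $d$. In the inner end it is $O(Q+k_0^{-1/2}\mathcal E)$, since $d\ge k_0^3$. In the outer end it is at most $C_0Q$.
3. $\int\{d^{-1}\mathcal D[k,k+\ln d]+d^{-5}\rho(k+\ln d)\}\,dk$. Each edge is counted on a $k$-interval of length $O(\ln d)$, and $d^{-1}\ln d\ll d^{-1/2}$.
4. $t^{-1}\int w\langle N_k\rangle\,dk$. In the inner end it is exponentially small in $n$. In the outer end, use $\langle N_k\rangle/t\lesssim\int_{3n/5}^{k+1}e^{-2(n-s)}\rho(s)\,ds+e^{-4n/5}$.

**Step 2: bounding two currents at once.** Define

$$\tilde Q_k=\pm\sum_{e=(u,v)}F_k(e)(h_u-h_v),$$

with the upper sign in the outer end. By Eq. (A2),

$$\int\langle V_kQ_k+U_k\tilde Q_k\rangle\,dk=\sum_m\big[\Theta_m(\eta_m)\varphi_m-\Theta_m(\eta'_m)\varphi'_m\big],$$

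where $\Theta_m$ is the corresponding combination of $U_k$, $V_k$, $F_k$ and the coefficients $\lambda_e(m)$.

For a move at a site $u$, the two values of $\Theta_m$ differ by $O(|u|^{-3})$. For moves outside the end, $|\Theta_m|\lesssim e^{-c|u|}$. Moreover, the sum of $S_m$ over the moves across $(u,v)$ is at most $\langle\zeta_u+\zeta_v\rangle$. Up to $O(\mathcal N)$, we may therefore discard the outside moves and evaluate $\Theta_m$ at either configuration. For the remaining moves, Eq. (3) gives

$$|\Theta_mI_m|\le\Big(1-\frac{\Lambda_e}{20}\Big)\mathcal D_m+\frac{\Theta_m^2S_m}{8(1-\Lambda_e/20)}.$$

Let $\bar U_k=\max\{U_k,V_k\}$. For an isolated move across $e=(u,v)$, Cauchy–Schwarz and $\int_{\mathbb R}F_k(e)\,dk=\ln(|v|/|u|)$ give

$$\Theta_m^2\le4\ln\frac{|v|}{|u|}\int\bar U_k^2F_k(e)\,dk.$$

The indicator that such a move is available is at most $h_u+h_v$. A Taylor expansion shows that the sum of $F_k(e)\ln(|v|/|u|)$ over the four in-plane edges at a site equals $4\pi\kappa_k+O(|u|^{-3})$.

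For a crowded move at $u$, the exponential decay of $\lambda_e(m)$ gives

$$\Theta_m^2\lesssim\int\bar U_k^2\kappa_k(u)\,dk+|u|^{-4}.$$

Let $P_k=\sum_u\kappa_k(u)\sum_{u'}\zeta_u\zeta_{u'}$, where $u'\neq u$ runs over the sites within two steps of $u$. Collecting terms,

$$\begin{aligned}\int\langle V_kQ_k+U_k\tilde Q_k\rangle\,dk\le{}&\sum_{e\in{\rm end}}\Big(1-\frac{\Lambda_e}{20}\Big)\mathcal D_e\\&+\int\Big\langle\bar U_k^2\Big[2\pi\Big(1+\frac\Lambda4\Big)H_k+CP_k\Big]\Big\rangle dk+O(\mathcal N).\end{aligned}\tag{A4}$$

The constant in front of $P_k$ does not depend on $M$ or $\Gamma$.

**Step 3: replacing $\bar U_k$ by $U_k$.** Put $E_k=(H_k-\Gamma X_k)_+$. Then $\bar U_k^2\le U_k^2+2Mw^2E_k$. For $\Gamma\ge9$, the event $E_k>0$ forces $X_k\le1/3$. Hence

$$E_kH_k\le2\sum_{u,v}\kappa_k(u)\,\kappa_{k+\ln d}(v)\,E_k\,\zeta_u(1-\zeta_v),$$

with $u,v$ in the same layer. Equations (4) and (5) give

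$$\langle E_kH_k\rangle\le C\langle E_kX_k\rangle+C\Gamma e^{-2k}\rho(k+\ln d)+C\,\mathcal D[k,k+\ln d]\ln d.$$

Here $C$ is independent of $\Gamma$. Since $E_kX_k\le E_kH_k/\Gamma$, we fix $\Gamma\ge2C$ and absorb the first term. As $P_k\lesssim H_k$ and $e^{-2k}\le d^{-3}$, the cost of the replacement is negligible by item 3.

**Step 4: pairs.** Write $\chi=\chi(H_k)$. If $[\zeta]_k\ge1/2$, then $P_k\lesssim H_k^2$. Otherwise

$$\zeta_u\zeta_{u'}\le3\sum_v\kappa_k(v)\,\zeta_u\zeta_{u'}(1-\zeta_v),$$

with $v$ in the layer of $u'$. Exchange $u'$ and $v$ using Eq. (4). For large $k_0$ this changes $\chi$ by at most a factor of $2$. By Eq. (5),

$$\langle\chi^2P_k\rangle\lesssim\langle\chi^2H_k^2\rangle+\mathcal D[k].$$

Up to negligible terms, the integral on the right of Eq. (A4) is thus at most

$$2\pi\int w^2\big\langle(1+\Lambda/4)H_k\chi^2+C_1H_k^2\chi^2\big\rangle\,dk,\tag{A5}$$

with $C_1$ independent of $M$.

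**Step 5: the gradient term.** The lattice Laplacian of $\theta_k$ is $2\pi\,\partial_k\kappa_k+O(|u|^{-4})$. Summation by parts therefore gives $\tilde Q_k=2\pi\,\partial_dH_k$ in both ends, with an error that contributes $O(\mathcal N)$.

Let $\Xi(y)=M^{-1}\ln(1+My)$. Then $\Xi'=\chi$ and $y\chi(y)\le\Xi(y)\le y$. Also, $-\partial_dw\ge w^2(1+\Lambda/2)$.

Integrate by parts in $d$. The boundary term at large $d$ is nonnegative, and the one at small $d$ is item 2. Up to negligible terms,

$$\int\langle U_k\tilde Q_k\rangle\,dk\ge2\pi\int w^2(1+\Lambda/2)\langle H_k\chi\rangle\,dk.\tag{A6}$$

Since $1-\chi=MH_k\chi$, the right side of Eq. (A6) exceeds expression (A5) by at least

$$2\pi(M-C_1)\int w^2\langle H_k^2\chi^2\rangle\,dk.$$

Fix $M=C_1+1$. The excess is then at least $c\mathcal M$. This proves Eq. (9) with $\int\langle V_kQ_k\rangle\,dk$ in place of $\langle q\Psi\rangle$.

**Step 6: conservation.** No transition changes both $V_k$ and $N_k$, because $V_k$ depends only on the larger scale $k+\ln d$. Equation (2) for $\int V_kN_k\,dk$ reads

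$$\langle q\Psi\rangle=\int\Big[\langle V_kQ_k\rangle+\frac{\langle V_kN_k\rangle}t-\langle N_k\mathcal LV_k\rangle\Big]dk.$$

The middle term is bounded by item 4. For the last term, $N_k\lesssim e^{2k}$, and one move changes $V_k$ by $O(we^{-3k}d^{-3})$. By Eq. (3),

$$|\langle N_k\mathcal LV_k\rangle|\lesssim d^{-3}\big\{\mathcal D[k+\ln d]\,\rho(k+\ln d)\big\}^{1/2}.$$

This is bounded by the integrand of item 3. ∎

### 4. Proof of Lemma 4

For distinct nonadjacent sites of one layer, $\Pi b_ua_v$ evaluated at $\eta$ equals $\Pi b_va_u$ evaluated at $\eta^{uv}$. Let a prime denote evaluation at $\eta^{uv}$. Then

$$\langle W(b_ua_v-a_ub_v)\rangle=\sum_\eta\Pi\,b_ua_v\big[(Wf+W'f')(f-f')+(W-W')ff'\big].$$

Take $W=(g_B-g_{B'})/[(a_B+b_B)(a_{B'}+b_{B'})]$, for which $|W-W'|\lesssim1/|B|$, and average over $u,v$. The excluded pairs contribute $O(1/|B|)$.

The left side becomes $x\equiv\langle(g_B-g_{B'})^2\rangle$. By Cauchy–Schwarz, the right side is $O\big((x\,\overline{D_{uv}})^{1/2}+1/|B|\big)$. This gives Eq. (14). ∎

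### 5. Proof of Lemma 5

Choose $\varepsilon>0$ and $p'<p_*$ such that

$$(1+\varepsilon)\,e^{5K}\frac{p+3\varepsilon}{1-p-3\varepsilon}\le\frac{p'}{1-p'}.$$

Constants below may depend on $p$. Take the long sides of $B$ to be horizontal.

**Finding a good row.** Subdivide $B$ repeatedly into four congruent blocks, until their height is $\ell\approx r^{2/5}$. Pick a row of the final blocks uniformly at random. A block of generation $j$ meets this row with probability $2^{-j}$.

Consider the event that some block meeting the row, of some generation $j$, has a value of $g$ differing from its parent's by more than $\varepsilon/(2j^2)$. By Lemma 1(a), Eq. (14) and Chebyshev's inequality, its probability is at most

$$C\sum_jj^42^{-j}\big[\mathcal D(B)+16^jr^{-2}\big]\lesssim\mathcal D(B)+r^{-1/10}.$$

Outside this event, $g_B\le p$ implies $g\le p+\varepsilon$ on every block of the row.

Define $W\in[0,1]$ by letting $\sqrt W$ be a piecewise linear function of the largest $g$ in the row. It equals $1$ below $p+\varepsilon$ and $0$ above $p+2\varepsilon$. Put $\tilde\nu=W\nu$, and define $\tilde f$ and $\tilde D_{uv}$ accordingly. One exchange alters $\sqrt W$ by $O(\ell^{-2})$, so

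$$\tilde D_{uv}\le2D_{uv}+C\ell^{-4}.$$

**Domination in a strip.** Let $\Sigma$ consist of the first $\lceil r^{1/10}\rceil$ lines of the row. For $u\in\Sigma$, let $B_u$ be the block of $u$ with $\Sigma$ and the next line removed. On the support of $W$, for large $r$, we have $g_{B_u}\le p+3\varepsilon$, and hence $a_{B_u}\ge c$.

Let $\eta$ lie in that support, with $\zeta_u=1$ and $\zeta_v=0$ for some $v\in B_u$. Then

$$\tilde\nu(\eta)\le(1+\varepsilon)e^{5K}b_v(\eta^{uv})\,\tilde\nu(\eta^{uv})+C\,\Pi(\eta)\big[\tilde f(\eta^{uv})-\tilde f(\eta)\big]^2.$$

Multiply by $a_v(\eta)/a_{B_u}(\eta)$, average over $v\in B_u$, and sum over all sites outside $\Sigma$. Note that $a_{B_u}(\eta)\ge a_{B_u}(\eta^{uv})$. For each configuration $\omega$ of $\Sigma\setminus\{u\}$, we obtain

$$\tilde\nu(\omega,\zeta_u=1)\le\frac{p'}{1-p'}\,\tilde\nu(\omega,\zeta_u=0)+\mathrm{err}(\omega,u),\tag{A7}$$

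where $\sum_\omega\mathrm{err}(\omega,u)\lesssim\overline{\tilde D_{uv}}$.

Now reveal the sites of $\Sigma$ one at a time, using independent uniform variables. Sum Eq. (A7) over the unrevealed sites. This shows that $\zeta$ can be coupled below independent percolation of density $p'$, except on a set of $\tilde\nu$-mass at most $\sum_{\omega,u}\mathrm{err}(\omega,u)$.

By Lemma 1(a), this mass is at most $C\big[r^{1/10}\ell\,\mathcal D({\rm row})+r^{11/10}\ell^{-4}\big]$. The average of $\mathcal D({\rm row})$ over the rows is at most $(\ell/r)\mathcal D(B)$. The averaged mass is therefore $O\big(\mathcal D(B)+r^{-1/2}\big)$.

A path joining the long sides of $B$ must cross $\Sigma$. Under independent percolation of density $p'$, this has probability $O(re^{-cr^{1/10}})$. Adding the three errors proves Eq. (15). ∎
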